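# First-order generators on spaces of holomorphic functions: a sharp generation theorem in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=V+g$ be a first-order holomorphic differential operator on a complex manifold $M$. We show that every semigroup generated by $L$ on a space $X$ of holomorphic functions is a weighted composition semigroup on a manifold constructed from $X$. We deduce that it is a weighted composition semigroup on $M$ itself under a natural-boundary condition, which is optimal on the disc and the ball. Generation can be weakened to a resolvent bound of exponential type zero, and this is also optimal. These results improve the generation theorems of Gallardo-Gutiérrez–Siskakis–Yakubovich and Kruse. We also disprove and repair a theorem of Bernard and Kruse.

## 1. Introduction

Throughout, $M$ is a connected complex manifold of dimension $n\ge1$, and $\mathcal O(M)$ carries the compact-open topology $\tau_{co}$. Let $V$ be a holomorphic vector field, let $g\in\mathcal O(M)$, and put
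$$Lf=Vf+gf .$$
In one variable, $Lf=Gf'+gf$. Let $\varphi_s(z)$, $s\in I_z\subset\mathbb R$, be the maximal flow of $V$, and put $m_s(z)=\exp\int_0^s g(\varphi_r(z))\,dr$. The field $V$ is *semicomplete* if $[0,\infty)\subset I_z$ for all $z$. In that case
$$C_tf=m_t\cdot(f\circ\varphi_t),\qquad t\ge0,$$
is a weighted composition semigroup. The problem is whether every semigroup generated by $L$ on a space $X\subset\mathcal O(M)$ has this form.

### 1.1 Previous results

* Gallardo-Gutiérrez and Yakubovich [GY] ($g=0$) and Gallardo-Gutiérrez, Siskakis and Yakubovich [GSY] (general $g$) proved this for $C_0$-semigroups on Banach spaces with continuous embeddings $\mathcal O(\overline{\mathbb D})\hookrightarrow X\hookrightarrow\mathcal O(\mathbb D)$.
* Kruse [K] replaced the norm by the mixed topology $\gamma$ of a sequentially complete Saks space $(X,\|\cdot\|,\tau_{co})$. He showed that locally bounded weighted composition semigroups are $\gamma$-strongly continuous, and he identified their generators (Theorems 4.11, 5.11). He proved the converse on $\mathbb D$ under the same embedding hypothesis (Theorem 6.1).
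* For $g=0$, Arendt and Chalendar [AC] treated planar domains under the evaluation condition (E) recalled below (Theorem 3.2). They also treated bounded planar domains without punctures, assuming that $z\in X$, that the domain is maximal for $X$, and a density condition (D) (Theorem 4.1).
* Bernard [B, Theorem 2.11] and Kruse [K, Theorem 6.5] state that (E) suffices for every $g$. This is false even on $\mathbb D$; see Example 1.

I know of no previous converse theorem in several variables. The recent paper [BWY] treats the direct problem for composition semigroups on the Fock space over $\mathbb C^n$.

### 1.2 New results

Let $\mathcal S_L$ be the space of $f\in\mathcal O(M)$ for which
$$u'(t)=Lu(t),\qquad u(0)=f$$
has a solution $u\in C^1([0,\infty),\mathcal O(M))$. The solution is unique (Lemma 1), and $S_tf=u(t)$ defines a semigroup on $\mathcal S_L$. In each setting above, a semigroup on $X$ whose generator is a restriction of $L$ is the restriction of $(S_t)$ to $X\subset\mathcal S_L$ (Lemma 3). We therefore need no topology on $X$.

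Call $X$ *very ample* if its elements realise every 1-jet at every point, and the evaluations $\delta_z,\delta_w$ are linearly independent on $X$ for $z\ne w$. This holds if $X$ contains $1$ and the components of an injective immersion.

**Theorem A (structure).** *Let $X\neq0$ be any $(S_t)$-invariant linear subspace of $\mathcal S_L$. There exist*

* *a proper analytic set $\Sigma\subset M$, invariant under the flow;*
* *a connected Hausdorff complex manifold $N$ and a holomorphic submersion $\iota:M\setminus\Sigma\to N$;*
* *a holomorphic line bundle $E\to N$, a holomorphic frame $e$ of $\iota^*E$, and a linear map $f\mapsto\hat f$ from $X$ to the holomorphic sections of $E$, with $\iota^*\hat f=fe$;*
* *a jointly continuous semigroup of holomorphic maps $\psi_t:N\to N$, and a cocycle of holomorphic bundle isomorphisms $\mu_t:\psi_t^*E\to E$,*

*such that*
$$\widehat{S_tf}=\mu_t\,(\hat f\circ\psi_t)\quad(t\ge0),\qquad \psi_t(\iota(z))=\iota(\varphi_t(z))\quad(0\le t\in I_z).$$
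*If $X$ is very ample, then $\Sigma=\emptyset$, the map $\iota$ is an open embedding, and $V$ is semicomplete if and only if $\iota(M)=N$.*

Call a linear space $X\subset\mathcal O(M)$ *forcing* if, for every $L$, the inclusion $X\subset\mathcal S_L$ implies that $V$ is semicomplete. Then $S_t=C_t$ by Lemma 1, so the converse theorem holds on $X$ and on every larger space.

For a domain $\Omega\subset\mathbb C^n$, say that $X$ *has natural boundary $\partial\Omega$* if there are no ball $B$ centred on $\partial\Omega$ and nonempty open $U\subset B\cap\Omega$ such that every $f|_U$, $f\in X$, extends holomorphically to $B$. The ball must be common to all $f$, so $\mathcal O(\overline{\mathbb D})$ has natural boundary $\partial\mathbb D$. Consider three conditions.

**(N)** $M=\Omega\subset\mathbb C^n$, and $X$ has natural boundary $\partial\Omega$. Moreover $X$ contains $1,q_1,\dots,q_n$, where each $q_j$ is $z_j$ or $\exp(c_jz_j)$ with $c_j\neq0$.

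**(E)** Every sequence in $M$ along which all $f\in X$ converge has an accumulation point in $M$.

**(P)** Let $h:\mathbb D\setminus\{0\}\to M$ be injective and holomorphic. If there is $k$ such that $w^kf(h(w))$ is bounded near $0$ for every $f\in X$, then $h(w)$ converges in $M$ as $w\to0$.

**Theorem B.** *A very ample space that satisfies (P) and one of (N), (E) is forcing.*

A *puncture* of a planar domain is an isolated point of its complement in the Riemann sphere. A bounded domain is *hyperconvex* if it carries a negative continuous plurisubharmonic function tending to $0$ at the boundary. Bounded convex domains are hyperconvex.

**Corollary 1.** *A linear space $X\subset\mathcal O(\Omega)$ is forcing in each of the following cases.*

1. *$\Omega$ is a planar domain without punctures or a bounded hyperconvex domain in $\mathbb C^n$, and $X$ contains $1,z_1,\dots,z_n$ and has natural boundary $\partial\Omega$.*
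2. *$\Omega$ is as in case 1, and $X$ is very ample and satisfies (E).*
3. *$\Omega\subset\mathbb C^n$ is bounded and convex, and $X\supset\mathcal O(\overline\Omega)$.*
4. *$\Omega=\mathbb C^n$, and $X$ contains the polynomials.*
5. *$\Omega=\{\operatorname{Re}z>0\}$, and $X$ contains the space $\mathscr H^\infty$ of bounded Dirichlet series.*

On the disc, for example, the embedding of $\mathcal O(\overline{\mathbb D})$ can be replaced by the presence of the three functions $1$, $z$ and $\sum k^{-2}z^{k!}$. Case 2 repairs the theorem of Bernard and Kruse. The hypothesis in case 1 cannot be weakened:

**Theorem C (optimality).** *Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $n\geq1$. Let $X\hookrightarrow\mathcal O(\mathbb B)$ be a Banach space containing $1,z_1,\dots,z_n$. The following are equivalent.*

1. *$X$ has natural boundary $\partial\mathbb B$.*
2. *$X$ is forcing.*
3. *On every Banach space $Y$ with $X\subset Y\hookrightarrow\mathcal O(\mathbb B)$, every $C_0$-semigroup whose generator is a restriction of some $L$ consists of weighted composition operators.*

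The next theorem weakens the assumption of generation. It goes beyond [GSY] even for $X=H^2$ (Example 3).

**Theorem D (resolvents).** *Let $X\hookrightarrow\mathcal O(M)$ be a Banach space, and let $A$ be an operator in $X$ that is a restriction of $L$. Suppose that its resolvent exists on a half-plane $\operatorname{Re}\lambda\ge\omega$ and satisfies there*
$$\|(\lambda-A)^{-1}\|\le C_\varepsilon e^{\varepsilon|\lambda|}\quad\text{for every }\varepsilon>0.$$
*Then $X\subset\mathcal S_L$. In particular, $V$ is semicomplete if $X$ is forcing. A bound with one fixed $\varepsilon>0$ does not suffice, even on $H^2$.*

Kruse's generation theorem now takes the following form.

**Corollary 2.** *Let $(X,\|\cdot\|,\tau_{co})$ be a sequentially complete Saks space of holomorphic functions that is forcing, for instance by Corollary 1. Some restriction $A$ of $L$ generates a $\gamma$-strongly continuous semigroup on $X$ if and only if*
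$$V\text{ is semicomplete},\qquad C_tX\subset X\ \ (t\ge0),\qquad \sup_{0\le t\le1}\|C_t\|<\infty .$$
*In that case the semigroup is $(C_t)$, and $D(A)=\{f\in X:Lf\in X\}$.*

Section 8 also removes the auxiliary hypotheses from Kruse's direct theorem on spaces of continuous functions.

## 2. Solutions are analytic in time

Formula (1) below is the method of characteristics, used with $t=0$ in [AC, B, GY, GSY]. We also need it for negative $s$. Recall that on a relatively compact open set, $\varphi_s(z)$ and $m_s(z)$ extend holomorphically to small complex $s$.

**Lemma 1.** *Let $u\in C^1([0,\infty),\mathcal O(M))$ satisfy $u'=Lu$. Then*
$$u(t+s)(z)=m_s(z)\,u(t)(\varphi_s(z))\qquad(s\in I_z,\ t\ge0,\ t+s\ge0).\tag{1}$$
*For each continuous linear functional $\Lambda$ on $\mathcal O(M)$, the function $\Lambda(u(t))$ is real-analytic on $[0,\infty)$. The solution $u$ is determined by $u(0)$.*

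*Proof.* For $r$ between $0$ and $s$, the function $r\mapsto m_r(z)\,u(t+s-r)(\varphi_r(z))$ has derivative
$$m_r(z)\,\big[(Lu-u')(t+s-r)\big](\varphi_r(z))=0.$$
This gives (1).

By the Hahn–Banach theorem, $\Lambda$ is integration against a compactly supported measure $\nu$. For small $s$ we get $\Lambda(u(t+s))=\int m_s\cdot(u(t)\circ\varphi_s)\,d\nu$, and the right side is holomorphic in $s$ near $0$.

If $u(0)=0$, then (1) gives $u(s)(z)=0$ for small $s$. By analyticity this holds for all $s\geq 0$. ∎

The next lemma is the key to Theorem A. Its analogue for continuous functions fails, as nilpotent shifts show.

**Lemma 2.** *Let $X\subset\mathcal S_L$ be an invariant subspace and let $t_0\ge0$. A continuous linear functional $\Lambda$ on $\mathcal O(M)$ vanishes on $S_{t_0}X$ if and only if it vanishes on $X$.*

*Proof.* Suppose that $\Lambda$ vanishes on $S_{t_0}X$, and let $f\in X$. For $t\ge t_0$ we have $\Lambda(S_tf)=\Lambda(S_{t_0}S_{t-t_0}f)=0$. By analyticity, $\Lambda(S_tf)=0$ for all $t\ge0$, so $\Lambda(f)=0$. The converse follows from $S_{t_0}X\subset X$. ∎

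**Lemma 3.** *Let $X\hookrightarrow\mathcal O(M)$ be a sequentially complete locally convex space. Let $(T_t)$ be a strongly continuous semigroup of continuous operators on $X$ whose generator $A$ is a restriction of $L$. Then $X\subset\mathcal S_L$, $T_t=S_t|_X$, and $D(A)=\{f\in X:Lf\in X\}$.*

*Proof.* For $f\in X$, the Riemann integral $y=\int_0^tT_sf\,ds$ exists in $X$, and
$$\frac{T_hy-y}{h}=\frac1h\int_t^{t+h}T_sf\,ds-\frac1h\int_0^hT_sf\,ds\longrightarrow T_tf-f .$$
Hence $T_tf-f=Ly=\int_0^tLT_sf\,ds$ in $\mathcal O(M)$. This proves the first two claims.

If $u$ solves $u'=Lu$, so does $Lu$. Thus $LS_t=S_tL$ on $\mathcal S_L$. If $f,Lf\in X$, it follows that $T_tf-f=\int_0^tT_sLf\,ds$, so $f\in D(A)$. ∎

## 3. Proof of Theorem A

We use a projective variant of the Cartan–Thullen construction of simultaneous analytic continuation [CT].

Let $X^\#$ be the algebraic dual of $X$. For a map $F$ from a complex manifold to $X^\#$, write $F^f(w)=F(w)(f)$. Call $F$ *holomorphic* if every $F^f$ is holomorphic, and define $\partial_jF$ by $(\partial_jF)^f=\partial_j(F^f)$.

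Say that $F$ has *rank $d$ at $w$* if $F(w)\ne0$ and the span of $F(w)$ and all $\partial_jF(w)$ has dimension $d+1$. This property is unchanged when $F$ is multiplied by a zero-free holomorphic function or precomposed with a submersion. Write $[F(w)]$ for the line $\mathbb CF(w)$.

Put $F_t(z)=\delta_z\circ S_t\in X^\#$. Let $d+1$ be the maximum, over $z\in M$, of the dimension of the span of $F_0(z),\partial_1F_0(z),\dots,\partial_nF_0(z)$. Let $\Sigma$ be the set where $F_0$ does not have rank $d$. It is the union of the common zero set of $X$ and the common zero set of a family of minors. Both are proper analytic sets, so $M^\circ=M\setminus\Sigma$ is connected.

### Step 1. A Hausdorff manifold of germs

A *patch* is a holomorphic map $R:U\to X^\#$, with $U\subset\mathbb C^d$ open, for which there are $f_0,\dots,f_d\in X$ satisfying
$$R^{f_0}(w)=1,\qquad R^{f_j}(w)=w_j\quad(1\le j\le d).$$
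In particular, $[R]$ is injective. Declare $(R,w)\sim(R',w')$ if there is a biholomorphic germ $h$ with $h(w)=w'$ and $[R]=[R'\circ h]$ near $w$. Injectivity gives the following test.

> $(*)$ Let $h,h'$ be holomorphic germs with $h(w)=w'$, $h'(w')=w$, $[R]=[R'\circ h]$ and $[R']=[R\circ h']$. Then they are mutually inverse, so $(R,w)\sim(R',w')$.

Let $\mathcal N$ be the set of equivalence classes, and let $c_R(w)$ be the class of $(R,w)$. The maps $c_R$ are injective. If $c_R(w)=c_{R'}(w')$ through $h$, then $c_R=c_{R'}\circ h$ near $w$. So the maps $c_R$ define a holomorphic atlas on $\mathcal N$.

To prove that $\mathcal N$ is Hausdorff, it suffices to show that limits of sequences are unique. Suppose that $c_R(w_k)=c_{R'}(w_k')$, with $w_k\to w\in U$ and $w_k'\to w'\in U'$. Let $f_0',\dots,f_d'$ be the functions belonging to $R'$, and put $a=R^{f'_0}$. Then $R(w_k)=a(w_k)R'(w'_k)$. In the limit, $R(w)=a(w)R'(w')$, so $a(w)\ne0$.

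Hence $h=(R^{f'_j}/a)_{j=1}^d$ maps a connected neighbourhood $U_0$ of $w$ holomorphically into $U'$, and $h(w)=w'$. For large $k$, the germ realising $(R,w_k)\sim(R',w_k')$ must be $h$. Thus $R=a\cdot(R'\circ h)$ near $w_k$, and hence on $U_0$ by the identity theorem. By symmetry and $(*)$, $c_R(w)=c_{R'}(w')$.

For $p=c_R(w)$ put $\ell_p=[R(w)]$. These lines form a holomorphic line bundle $\ell$ on $\mathcal N$, with the patches as local frames.

### Step 2. Unique lifting

*If $F:W\to X^\#$ is holomorphic and has rank $d$ everywhere, there is a unique holomorphic submersion $\tilde F:W\to\mathcal N$ with $\ell_{\tilde F(w)}=[F(w)]$ for all $w$.*

For uniqueness, write two such submersions near $w_0$ as $c_R\circ\alpha$ and $c_{R'}\circ\beta$. Let $\sigma,\sigma'$ be local sections of $\alpha,\beta$ through $w_0$. Apply $(*)$ to $h=\beta\circ\sigma$ and $h'=\alpha\circ\sigma'$. It shows that the two submersions agree at $w_0$.

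It now suffices to prove existence near a point $w_0$. Choose $f_0,\dots,f_d\in X$ that induce a basis of the dual of the span of $F(w_0)$ and the $\partial_jF(w_0)$, with $F^{f_0}(w_0)\ne0$. Dividing by $F^{f_0}$, assume $F^{f_0}=1$. Then $x=(F^{f_1},\dots,F^{f_d})$ is a submersion near $w_0$. Complete it to coordinates $(x,y)$ on a polydisc.

The vectors $F,\partial_{x_1}F,\dots,\partial_{x_d}F$ are independent at each point. By the rank assumption, each $\partial_{y_i}F$ is a linear combination of them. Evaluating on $f_0$, and then on $f_1,\dots,f_d$, shows that all coefficients vanish. Thus $F=R\circ x$ for a patch $R$, and we take $\tilde F=c_R\circ x$.

### Step 3. The manifold $N$

By Lemma 2, the linear relations among $F_t(z),\partial_1F_t(z),\dots,\partial_nF_t(z)$ do not depend on $t$. Hence, for every $t\geq0$, the map $F_t$ has rank $d$ exactly on $M^\circ$.

By (1), $F_{t+s}=m_s\cdot(F_t\circ\varphi_s)$ wherever $\varphi_s$ is defined. Since $\varphi_s$ is locally biholomorphic, $M^\circ$ and $\Sigma$ are invariant under the flow.

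Let $\Phi_t:M^\circ\to\mathcal N$ be the lift of $F_t$. Uniqueness of lifts gives
$$\Phi_{t+s}(z)=\Phi_t(\varphi_s(z))\qquad(s\in I_z,\ t\ge0,\ t+s\ge0).\tag{2}$$
In particular, $(t,z)\mapsto\Phi_t(z)$ is continuous. Put
$$N=\bigcup_{t\ge0}\Phi_t(M^\circ),\qquad \iota=\Phi_0 .$$
Then $N$ is open in $\mathcal N$, connected and $\sigma$-compact.

Let $E$ be the dual of $\ell|_N$, and let $\hat f(p)$ be the functional $\xi\mapsto\xi(f)$ on $\ell_p$. Let $e$ be dual to the frame $z\mapsto\delta_z$ of $\iota^*\ell$. Then $\hat f$ is holomorphic and $\iota^*\hat f=fe$.

### Step 4. The semiflow

Let $S_t^\#$ be the transpose of $S_t|_X$, and let $R$ be a patch with $c_R(U)\subset N$. Given $w\in U$, write $c_R(w)=\Phi_s(z)$. Near $z$ we have $F_s=a\cdot(R\circ\alpha)$, where $a$ is holomorphic and zero-free and $\alpha=c_R^{-1}\circ\Phi_s$ is a submersion. Therefore
$$F_{s+t}=S_t^\#F_s=a\cdot\big((S_t^\#R)\circ\alpha\big).$$
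It follows that $S^\#_tR$ has rank $d$ everywhere.

By Step 2, the lifts of the maps $S_t^\#R$ fit together into a submersion $\psi_t:N\to\mathcal N$ with $\ell_{\psi_t(p)}=S_t^\#\ell_p$. Uniqueness gives $\psi_t\circ\Phi_s=\Phi_{s+t}$. Hence $\psi_t(N)\subset N$, and $(\psi_t)$ is a semigroup. Locally, $\psi_t=\Phi_{s+t}\circ\sigma$ for a section $\sigma$ of some $\Phi_s$, which proves joint continuity. By (2), $\psi_t\circ\iota=\iota\circ\varphi_t$ where $\varphi_t$ is defined.

Let $\mu_t(p):E_{\psi_t(p)}\to E_p$ be the transpose of the isomorphism $S_t^\#:\ell_p\to\ell_{\psi_t(p)}$. In the frames given by patches $R,R'$, it is multiplication by the holomorphic function $R^{S_tf_0'}$. The identities $\mu_{t+s}(p)=\mu_t(p)\mu_s(\psi_t(p))$ and $\widehat{S_tf}=\mu_t(\hat f\circ\psi_t)$ follow from the definitions.

Finally, let $X$ be very ample. Then $d=n$, $\Sigma=\emptyset$, and $\iota$ is injective, so it is an open embedding. If $V$ is semicomplete, (2) gives $N=\iota(M)$. Conversely, suppose that $N=\iota(M)$ and $\tau=\sup I_z<\infty$. Then $\varphi_t(z)\to\iota^{-1}(\Phi_\tau(z))\in M$ as $t\uparrow\tau$, contradicting the maximality of $I_z$. ∎

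## 4. Proofs of Theorem B and the corollaries

**Proof of Theorem B.** Let $X\subset\mathcal S_L$. All the hypotheses pass to larger spaces, so we may assume $X=\mathcal S_L$. Apply Theorem A and identify $M$ with $\iota(M)$. We must show that $M=N$.

*Claim: $N\setminus M$ is a proper analytic subset of $N$, and $e$ extends to a holomorphic section of $E$ over $N$.*

*Proof under (N).* Here $e=\hat1$ on $\Omega$, so $e$ extends. Let $N'$ be the set of points where $\hat1\ne0$, the map $(\hat q_j/\hat1)_{j=1}^n$ is locally biholomorphic, and $\hat q_j\neq0$ for each exponential $q_j$. Then $\Omega\subset N'$.

In a local frame, write $\hat1,\hat q_1,\dots,\hat q_n$ as functions $a_0,\dots,a_n$. The complement of $N'$ is the zero set of
$$a_0\cdot\det(a_i,\partial_1a_i,\dots,\partial_na_i)_{i=0}^n\cdot\prod_{q_j\text{ exponential}}a_j .$$
It is thus a proper analytic set, and $N'$ is connected. We show that $N'=\Omega$.

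Otherwise there is a coordinate ball $W\subset N'$ that meets $\Omega$ and is not contained in it. Let $U$ be a component of $W\cap\Omega$, and choose $p\in W\cap\partial U$. Then $p\notin\Omega$.

The coordinates $z_j$ extend holomorphically from $U$ to $W$, either as $\hat q_j/\hat1$ or as a branch of $c_j^{-1}\log(\hat q_j/\hat 1)$. This gives a local biholomorphism $\pi:W\to\mathbb C^n$ that is the identity on $U$. Take points $x_k\in U$ with $x_k\to p$ in $N$. Then $x_k\to\zeta:=\pi(p)$ in $\mathbb C^n$. If $\zeta$ belonged to $\Omega$, the Hausdorff property of $N$ would give $p=\zeta\in\Omega$. Hence $\zeta\in\partial\Omega$.

Now $\pi$ maps a neighbourhood $W'$ of $p$ biholomorphically onto a ball $B$ centred at $\zeta$. For every $f\in X$, the function $(\hat f/\hat1)\circ(\pi|_{W'})^{-1}$ is holomorphic on $B$ and equals $f$ on the nonempty open set $U\cap W'$. This contradicts (N).

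*Proof under (E).* Let $x_k\in M$ converge to $p\in N\setminus M$. Take a frame $e_0$ of $E$ near $p$, and write $e=be_0$ on the part of $M$ where $e_0$ is defined. There $f=(\hat f/e_0)/b$.

If $b(x_k)\not\to0$, then $1/b(x_k)$ has a convergent subsequence. Along it, every $f\in X$ converges. By (E), this subsequence accumulates in $M$, which is impossible. Hence $e$, extended by zero, is continuous on $N$.

Radó's theorem says that a continuous function on a complex manifold that is holomorphic off its zero set is holomorphic. So the extended section is holomorphic, and its zero set is $N\setminus M$. This proves the claim.

Suppose now that $p\in N\setminus M$. Using a line in a chart, choose an injective holomorphic map $h:\mathbb D\to N$ with $h(0)=p$ and $h(\mathbb D\setminus\{0\})\subset M$. Let $k\ge0$ be the order of vanishing of $e\circ h$ at $0$. Since $f=\hat f/e$ on $M$, the function $w^kf(h(w))$ is bounded near $0$ for every $f\in X$. By (P), $h(w)$ has a limit in $M$. That limit must be $p$, a contradiction. ∎

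**Proof of Corollary 1.** We first check (P). Let $h$ and $k$ be as in that condition.

* If $\Omega$ is planar, injectivity excludes an essential singularity. So $h$ extends to an open map from $\mathbb D$ to the sphere, and $h(0)$ is either in $\Omega$ or a puncture.
* If $\Omega$ is bounded and hyperconvex, with function $\rho$, then $h$ extends holomorphically to $0$. If $h(0)\in\partial\Omega$, then $\rho\circ h$ extends to a subharmonic function that is negative off $0$ and vanishes at $0$. This violates the maximum principle.
* In case 4, $w^kh_j(w)$ and $w^kh_j(w)^{k+1}$ are bounded near $0$. The first bound makes $h_j$ meromorphic, and the second excludes a pole.

Cases 1, 2 and 4 follow. In case 4 the natural-boundary condition is vacuous.

In case 3, every ball centred on $\partial\Omega$ contains a point $a\notin\overline\Omega$. Choose a complex linear form $\lambda$ with $\lambda(a)\notin\lambda(\overline\Omega)$. Then $1/(\lambda-\lambda(a))\in X$ does not extend to that ball, so case 1 applies.

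In case 5, $z\mapsto(2^{-z},3^{-z})$ is an injective immersion, so $X$ is very ample. By Hadamard's gap theorem, $\sum_{k\geq1} k^{-2}2^{-k!z}$ extends across no point of the imaginary axis. Hence (N) holds with $q_1=2^{-z}$. ∎

**Proof of Corollary 2.** Suppose that $A$ generates. Lemma 3, applied to $(X,\gamma)$, identifies $D(A)$ and gives $X\subset\mathcal S_L$. Hence $V$ is semicomplete and the semigroup is $(C_t)$.

A sequentially complete Saks space is a Banach space, so each $C_t$ is bounded by the closed graph theorem. Since $\gamma$-convergent sequences are norm bounded [C, I.1.10], each orbit is norm bounded on $[0,1]$. The uniform boundedness principle gives $\sup_{t\le1}\|C_t\|<\infty$.

For the converse we use [K, Theorem 4.11(a)]: on a Saks space of continuous functions on any Hausdorff space, a locally bounded weighted composition semigroup with jointly continuous $m$ and $\varphi$ is $\gamma$-strongly continuous. Pointwise differentiation shows that its generator is a restriction of $L$. ∎

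## 5. Proof of Theorem C

Corollary 1 gives 1 ⇒ 2, and Lemma 3 gives 2 ⇒ 3. Suppose that 1 fails. We construct a Hilbert space $Y$ violating 3. The idea of restricting from a larger domain appears in [AC, Proposition 3.8].

There is a ball $B$ centred at some $\zeta\in\partial\mathbb B$ such that every $f\in X$ extends to $\mathbb B\cup B$. Here we use that $\mathbb B\cap B$ is connected.

Let $\Omega'$ be the convex hull of $\mathbb B\cup B(\zeta,\varepsilon)$, with $0<\varepsilon<1$. Suppose that $x=(1-\theta)y+\theta b$, where $y\in\mathbb B$, $b\in B(\zeta,\varepsilon)$, $0\le\theta\le1$ and $|x|\ge1$. Then $\theta>0$ and
$$1\le|x|^2\le1+3\theta\varepsilon-\theta(1-\theta)|y-b|^2 .$$
So $|x-b|^2\le(1-\theta)|y-b|^2\le3\varepsilon$. Hence $\Omega'\subset\mathbb B\cup B$ for small $\varepsilon$. The extension map $X\to\mathcal O(\Omega')$ is continuous by the closed graph theorem.

Fix $a\in\Omega'\setminus\overline{\mathbb B}$, and let $\rho$ be the Minkowski gauge of $\Omega'$ with centre $a$. The function
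$$\kappa(r)=\sup\{|f(z)|:\|f\|_X\le1,\ \rho(z)\le r\}$$
is finite and nondecreasing on $[0,1)$. Put $v=(1+\kappa\circ\rho)^{-2}$ and $Y=\mathcal O(\Omega')\cap L^2(v\,d\mathrm{vol})$. Since $v$ is locally bounded below by positive constants, $Y$ is a Hilbert space embedded continuously in $\mathcal O(\Omega')$. By restriction, $X\subset Y\hookrightarrow\mathcal O(\mathbb B)$.

Let $\chi_t(z)=a+e^{-t}(z-a)$ and $T_tf=f\circ\chi_t$. Since $v\le v\circ\chi_t$, a change of variables gives $\|T_t\|\le e^{nt}$. The orbits are pointwise continuous, and the reproducing kernels span a dense subspace. So $(T_t)$ is weakly continuous, and hence a $C_0$-semigroup. Its generator is a restriction of $\sum_j(a_j-z_j)\partial_j$.

If $T_t$ were a weighted composition operator on $\mathbb B$, testing on $1,z_1,\dots,z_n$ would show that its symbol is $\chi_t$. But $\chi_t(\mathbb B)\not\subset\mathbb B$ for large $t$. ∎

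## 6. Proof of Theorem D

The Laplace transform below is the one used for hyperfunction solutions of Cauchy problems [O]. The complex flow turns such a solution into a classical one.

Replacing $g$ by $g-\omega$ does not change $\mathcal S_L$, so assume $\omega=0$. Fix $f\in X$ and define
$$w(t)=\int_0^{e^{i\theta}\infty}e^{\lambda t}(\lambda-A)^{-1}f\,d\lambda .$$
Use $\theta=0$ for $\operatorname{Re}t<0$, and $\theta=\pm\pi/2$ for $\pm\operatorname{Im}t>0$. The growth assumption gives convergence, and Cauchy's theorem shows that the definitions agree on overlaps. Thus $w:\mathbb C\setminus[0,\infty)\to\mathcal O(M)$ is holomorphic, and
$$w'(t)-Lw(t)=-f/t .$$

Let $W\subset M$ be open and relatively compact. Choose $\delta>0$ so that $K_sh=m_s\cdot(h\circ\varphi_s)$ is defined on $W$ for all $h\in\mathcal O(M)$ and complex $|s|<2\delta$. We have $\partial_sK_sh=K_sLh=LK_sh$. Hence
$$\frac{d}{ds}K_sw(t-s)=\frac{K_sf}{t-s}\qquad(t-s\notin[0,\infty)).\tag{3}$$

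Let $\Gamma_-$ and $\Gamma_+$ be the left and right halves of the circle $|s|=\delta$, both oriented from $-i\delta$ to $i\delta$. On $D=\{t:\operatorname{dist}(t,[0,\infty))<\delta\}$ define
$$u(t)=\frac1{2\pi i}\Big(K_{-i\delta}w(t+i\delta)-K_{i\delta}w(t-i\delta)+\int_{\Gamma_-}\frac{K_sf}{t-s}\,ds\Big).$$
This is a holomorphic map $D\to\mathcal O(W)$, because $t\pm i\delta\notin\mathbb R$ and $\Gamma_-\cap D=\emptyset$.

For $-\delta<t<0$ we may integrate (3) along $\Gamma_+$. Substituting the result gives
$$u(t)=\frac1{2\pi i}\oint_{|s|=\delta}\frac{K_sf}{s-t}\,ds=K_tf .$$
By the identity theorem, $u(t)=K_tf$ near $0$, and $u'=Lu$ on $D$.

For each $z$, the function $t\mapsto u(t)(z)$ is the analytic continuation of $m_t(z)f(\varphi_t(z))$ along $[0,\infty)$. It therefore does not depend on $W$. The local solutions glue, and $f\in\mathcal S_L$.

*Sharpness.* On $H^2$, consider $Lh=h'-h/(1-z)$ with its maximal domain. Its field $\partial_z$ is not semicomplete on $\mathbb D$. The kernel of $\lambda-L$ in $\mathcal O(\mathbb D)$ is spanned by $e^{\lambda z}/(1-z)\notin H^2$. A right inverse of $\lambda-L$ is
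$$R_\lambda h(z)=\frac1{1-z}\int_z^1e^{\lambda(z-x)}(1-x)h(x)\,dx=\int_0^1e^{-\lambda r(1-z)}(1-r)(1-z)\,h\big(r+(1-r)z\big)\,dr .$$
By Littlewood's inequality, composition with $r+(1-r)z$ has norm at most $\sqrt{(1+r)/(1-r)}$ on $H^2$. So $R_\lambda$ is the resolvent for every $\lambda\in\mathbb C$, and $\|R_\lambda\|\le2e^{2|\lambda|}$. The resolvent of $(2/\varepsilon)L$ is then $O(e^{\varepsilon|\lambda|})$. ∎

## 7. Examples

Put $\chi_t(w)=1-e^{-t}(1-w)$. Composition with $\chi_t$ is a $C_0$-semigroup on $H^2$, by Littlewood's inequality and the density of the polynomials.

**Example 1: (E) alone does not suffice, even on $\mathbb D$.** Let $\pi(z)=\exp\big(-\frac{1+z}{1-z}\big)$, a covering map $\mathbb D\to\mathbb D\setminus\{0\}$. Consider the Hilbert space
$$X=\Big\{\frac{F\circ\pi}{1-z}:F\in H^2\Big\},\qquad\text{with norm }\|F\|_{H^2}.$$

It satisfies (E). Indeed, let $z_k\to\zeta\in\partial\mathbb D$. If $\zeta=1$, take $F=1$. Otherwise $\pi(z_k)\to\eta\in\partial\mathbb D$, and we take $F(w)=(1-\bar\eta w)^{-1/4}$. In both cases the corresponding element of $X$ is unbounded along $(z_k)$.

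The maps $F\mapsto F\circ\chi_t$ induce a $C_0$-semigroup on $X$. Its generator acts by
$$Lf=Gf'-\frac{G}{1-z}f,\qquad G=\frac{1-\pi}{\pi'}\in\mathcal O(\mathbb D).$$
The flow of $G$ satisfies $\pi\circ\varphi_t=\chi_t\circ\pi$. If $\pi(z)=-1/2$, the right side vanishes at $t=\log(3/2)$. Since $\pi$ has no zeros, $G$ is not semicomplete.

This contradicts [B, Theorem 2.11]. The gap is in [B, Lemma 2.10], which divides by the limit of $m_t(z)$ at the exit time. That limit can be zero.

It also contradicts [K, Theorem 6.5]. On the unit ball of $X$, the topology $\tau_{co}$ equals the weak topology. So $X$ is a complete Saks space, bounded operators are $\gamma$-continuous, and the semigroup is $\gamma$-strongly continuous. The unweighted theorem [AC, Theorem 3.2] is not affected.

**Example 2: (P) cannot be omitted.** On $\mathbb D\setminus\{0\}$, the space $z^{-1}H^2$ is very ample and satisfies (N) and (E). The $C_0$-semigroup $F/z\mapsto(F\circ\chi_t)/z$ is generated by $(1-z)\partial_z+(1-z)/z$. Its flow reaches the puncture in finite time.

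**Example 3: the hypothesis of Theorem D is strictly weaker than generation.** Let $b=(1-z)^{1/4}$, and consider $Lh=b^{-1}iz(bh)'$ on $H^2$ with its maximal domain. For $\operatorname{Re}\lambda\ge1$, the inverse of $\lambda-iz\partial_z$ on $\mathcal O(\mathbb D)$ is
$$f\mapsto\int_0^\infty e^{-\lambda t}f(e^{it}z)\,dt.$$
It maps $H^2$ into $H^\infty$ with a bound independent of $\lambda$. Since $b\in H^\infty$ and $1/b\in H^2$, the resolvent of $L$ is bounded on this half-plane.

However, $m_t=b(e^{it}z)/b(z)$ is unbounded for $0<t<2\pi$, so it is not a multiplier of $H^2$. Thus $C_tH^2\not\subset H^2$, and by Lemma 3, $L$ generates neither a $C_0$-semigroup nor a $\gamma$-strongly continuous one.

## 8. The direct theorem for continuous functions

Parts (c) and (d) of [K, Theorem 4.11] prove quasi-$\gamma$-equicontinuity and quasi-equitightness. They assume that the Saks space is sequentially complete and C-sequential. Part (d) also assumes that the mixed and submixed topologies coincide. An elementary argument removes all three assumptions.

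**Proposition.** *Let $(X,\|\cdot\|,\tau_{co})$ be any Saks space of continuous functions on a Hausdorff space. Let $(C_t)$ be a weighted composition semigroup on $X$ with jointly continuous $m$ and $\varphi$, and suppose $\|C_t\|\le Ke^{\omega t}$. For every $\alpha>\omega$, the family $Q_t=e^{-\alpha t}C_t$, $t\ge0$, is equitight and $\gamma$-equicontinuous.*

*Proof.* Let $p$ be a $\tau_{co}$-continuous seminorm, so that $p\le c\|\cdot\|$ for some $c$. Given $\varepsilon>0$, choose $t_0$ with $cKe^{(\omega-\alpha)t_0}\le\varepsilon$. For $t\ge t_0$ we have $p(Q_tf)\le\varepsilon\|f\|$. For $t\le t_0$, joint continuity and compactness give a single $\tau_{co}$-continuous seminorm $\tilde p$ with $p(Q_tf)\le\tilde p(f)$. Hence
$$p(Q_tf)\le\tilde p(f)+\varepsilon\|f\|\qquad(t\ge0),$$
which is equitightness.

Let $B$ be the unit ball. An absolutely convex set is a $\gamma$-neighbourhood of $0$ exactly when it contains a relative $\tau_{co}$-neighbourhood of $0$ in each $kB$ [C, §I.1]. Given such a set $O$ and $k\geq1$, choose $p$ with $\{p\le1\}\cap KkB\subset O$, and take $\varepsilon=1/(2k)$. Then
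$$\{\tilde p\le1/2\}\cap kB\subset\bigcap_{t\ge0}Q_t^{-1}O.$$
So this intersection is a $\gamma$-neighbourhood of $0$. ∎

## References

[AC] W. Arendt, I. Chalendar, *Generators of semigroups on Banach spaces inducing holomorphic semiflows*, Israel J. Math. 229 (2019); arXiv:1803.06552.

[B] E. Bernard, *Weighted composition semigroups on Banach spaces of holomorphic functions*, Arch. Math. 119 (2022); arXiv:2201.11042.

[BWY] F. Bayart, M. Wang, X. Yao, *Semigroup of composition operators on the Fock space of several complex variables*, arXiv:2610.26349.

[C] J. B. Cooper, *Saks Spaces and Applications to Functional Analysis*, North-Holland, 1978.

[CT] H. Cartan, P. Thullen, *Zur Theorie der Singularitäten der Funktionen mehrerer komplexen Veränderlichen*, Math. Ann. 106 (1932).

[GSY] E. A. Gallardo-Gutiérrez, A. G. Siskakis, D. Yakubovich, *Generators of $C_0$-semigroups of weighted composition operators*, Israel J. Math. 255 (2023); arXiv:2110.05247.

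[GY] E. A. Gallardo-Gutiérrez, D. Yakubovich, *On generators of $C_0$-semigroups of composition operators*, Israel J. Math. 229 (2019); arXiv:1708.02259.

[K] K. Kruse, *Weighted composition semigroups on spaces of continuous functions and their subspaces*, arXiv:2207.05384.

[O] S. Ōuchi, *Hyperfunction solutions of the abstract Cauchy problem*, Proc. Japan Acad. 47 (1971).
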